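\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\W}{\mathrm{W}_1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Tm}{\underline{T}}
\newcommand{\TM}{\overline{T}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{informalmain}{Informal main results}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

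\title{Minimax rates for score-based generative models:\\ a short proof by comparison of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
St\'ephanovitch, Aamari and Levrard showed that denoising score matching over $\tanh$ networks attains the minimax $1$-Wasserstein rate $n^{-(\beta+1)/(2\beta+d)}$, up to logarithms, for every smoothness $\beta>0$ and for deterministic as well as stochastic samplers. Their argument rests on a separate space-time regularity theory for the score. We give a self-contained proof that needs no quantitative estimate on the true score. The target is compared with a density that has already been diffused up to the statistical bandwidth, so that high-order smoothness is used in a single Taylor expansion. One network construction, read off from Cauchy's formula, then serves at all noise levels. The proof also shows that $O(\log n)$ networks with two hidden layers suffice.
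\end{abstract}

\section{Overview}

\subsection{Generative modeling}

Let $X^{(1)},\dots,X^{(n)}$ be independent draws from an unknown density $p^\star$ on $\R^d$. A score-based generative model (SGM) learns from them how to undo a noising process, and applies what it has learned to pure noise \citep{song}.

\paragraph{Forward process.}
Noise is added by the Ornstein--Uhlenbeck equation $\dd X_t=-X_t\,\dd t+\sqrt2\sigma\,\dd B_t$, whose invariant density is $p_\infty:=\mathcal N(0,\sigma^2I_d)$. If $X_0$ has density $q$, the density $q_t$ of $X_t$ is that of $e^{-t}X_0+\sigma_tZ$. Here $\sigma_t^2:=\sigma^2(1-e^{-2t})$, and $Z$ always denotes an independent standard Gaussian vector. By reversibility,
\begin{equation}\label{eq:mehler}
\frac{q_t}{p_\infty}(x)=\E\Big[\frac{q}{p_\infty}\big(e^{-t}x+\sigma_tZ\big)\Big].
\end{equation}
This formula also defines $q_t$ when $q$ does not have unit mass. The \emph{score} of $q$ is $\nabla\log q_t$.

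\paragraph{Generator.}
Fix times $0<\Tm<\TM$ and a bounded measurable schedule $b_t\ge0$. For a candidate score $s$, let $p^s$ be the law at time $\TM-\Tm$ of
\begin{equation}\label{eq:generator}
\dd\widehat X_t=\big(\widehat X_t+(\sigma^2+b_t^2)\,s(\TM-t,\widehat X_t)\big)\dd t+\sqrt2\,b_t\,\dd B_t,
\qquad \widehat X_0\sim p_\infty .
\end{equation}
The choice $b=0$ is the probability flow ODE, and $b=\sigma$ is the usual reverse diffusion.

\paragraph{Score estimation.}
Given a class $\mathcal S$ of candidates, the model outputs $\widehat p:=p^{\widehat s}$, where
\begin{equation}\label{eq:erm}
\widehat s\in\operatorname*{arg\,min}_{s\in\mathcal S}\frac1n\sum_{i=1}^n\gamma_{[\Tm,\TM]}(s,X^{(i)}),
\qquad
\gamma_I(s,x):=\int_I\E\big\|s(t,e^{-t}x+\sigma_tZ)+Z/\sigma_t\big\|^2\dd t .
\end{equation}

\subsection{Convergence rates for SGMs}

\subsubsection{Prior works}

\begin{itemize}[leftmargin=*]
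\item For stochastic samplers:
\begin{itemize}[leftmargin=*]
\item \citet{oko} obtain nearly minimax rates for densities bounded below on a cube. The use of separate networks along a geometric time grid to control $\W$ goes back to this work.
\item \citet{zhang} and \citet{dou} study kernel estimators of the score, with rates in total variation. \citet{bonis} obtain $\W$ rates on manifolds by minimizing over Sobolev balls.
\item \citet{gaojiao} is the closest work in method. They show that the denoiser is jointly analytic in space and noise level (their Theorem~3.1), and bound the integrated distance between two denoisers by a relative entropy (their Proposition~3.1). Both ideas are used below. Their rates are in total variation, for deep ReLU networks, with either $\beta\le2$ or a density bounded below on a cube. In the latter case they build a second network for small noise.
\end{itemize}
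\item For deterministic or general samplers:
\begin{itemize}[leftmargin=*]
\item \citet{caili} treat the probability flow ODE in total variation, with a kernel estimator and $\beta\le2$.
\item \citet{SAL} prove the theorem considered here, and theirs is the only proof of it that we know. It imports from \citet{S25} a one-sided Lipschitz bound on the true score, together with H\"older estimates of every order in space and time, sharp in $\beta$, on high-probability sets. Networks are then built in two regimes from Taylor expansions in time, on polynomially many intervals. The Lipschitz part of this theory is developed further in \citet{S26}.
\end{itemize}
\end{itemize}

\subsubsection{Main contribution}

We give a shorter proof of the following results of \citet{SAL}.

\begin{informalmain}
Let $d\ge3$ and $\beta>0$, and let $p^\star$ be a $\beta$-H\"older perturbation of a strongly log-concave density with tempered decay, compactly supported or not. Put $h:=n^{-1/(2\beta+d)}$.
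\begin{itemize}[leftmargin=*]
\item (Theorem~\ref{thm:upper}) For every bounded schedule $b$, score matching over $\tanh$ networks gives $\E\,\W(p^\star,\widehat p)\le C(\log n)^Ch^{\beta+1}$.
\item (Theorem~\ref{thm:lower}) Every estimator has worst-case risk at least $h^{\beta+1}/C$.
\end{itemize}
\end{informalmain}

The work lies in finding a small network that is close to the true score and one-sided Lipschitz on the whole space. We do this in three steps.
\begin{enumerate}[leftmargin=*]
\item By de Bruijn's identity, densities that are close have close scores. We may therefore approximate the score of a convenient surrogate.
\item We extend $p^\star$ from a level set to a positive function $q$ that behaves well on all of $\R^d$. A finite combination $w$ of translates, taken relative to $p_\infty$, behaves equally well and satisfies $w_{h^2}\approx p^\star$ up to $h^\beta$. We use $q_t$ for $t\ge h^2$, and $w_{t+h^2}$ for $t\le h^2$. In both cases the surrogate has been diffused for a time of order at least $h^2$.
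\item After a time $\tau\le1$, such a score is holomorphic at spatial scale $\sqrt\tau$. Cauchy's formula with the kernel $\sinh^{-2}$ turns it into a $\tanh$ network of size about $\tau^{-d/2}$. The error is negligible in $\mathcal C^1$, so the network inherits the one-sided bound.
\end{enumerate}

\subsubsection{Comments}

\paragraph{Strength of the proof.}
\begin{itemize}[leftmargin=*]
\item \textbf{No high-order regularity theory.} The $\beta$-dependent H\"older estimates on the score are not needed, and neither are the time-dependent sets on which they hold. Only classical results are quoted.
\item \textbf{One construction.} The network for small times is a time shift of a network for $[h^2,2h^2]$. No neural approximation theorem is invoked.
\item \textbf{A bounded loss.} We condition the sample on a level set and compare $\widehat s$ with a member of the class. The oracle inequality then needs no clipping and no bound on the true score.
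\item \textbf{Any time grid.} Every refinement of the dyadic grid is allowed. This includes the polynomially fine grid of \citet{SAL}, and also the dyadic grid itself, which has $O(\log n)$ intervals.
\end{itemize}

\paragraph{Borrowed ideas.}
Besides the two ideas found in \citet{gaojiao}, the following are not ours. Correcting a density so that its Gaussian convolution has bias $h^\beta$ is a device from Bayesian nonparametrics \citep{kruijer}, as is discretization by matching moments \citep{ghosal}. The one-sided bound in Proposition~\ref{prop:score}(a) is a case of \citet[Theorem~1]{S25}, which follows \citet{brigati}; we include a proof by the same posterior covariance method. Multiplication by finite differences of the activation appears in \citet{lin} and \citet{deryck}. Cauchy's formula has been used to design networks with rational activations \citep{cauchynet}. The arguments of Section~\ref{sec:generic} and of the lower bound are standard. What we add are the two surrogates, which keep the shape constraint, and a network that respects it globally.

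\paragraph{Limits of the result.}
As in the original theorem, the networks obey a one-sided Lipschitz constraint, and \eqref{eq:generator} and \eqref{eq:erm} are solved exactly. One convention has to be made explicit: the size of a network is its number of non-zero parameters. This is what the covering bound of the original proof counts; see Remark~\ref{rem:size}.

\subsection{Organisation of the paper}

Section~\ref{sec:framework} presents the model and the surrogates. Section~\ref{sec:generic} collects three model-free inequalities. Section~\ref{sec:networks} defines the networks and bounds the score matching error, and Section~\ref{sec:final} concludes. The auxiliary statements are proved in Appendix~\ref{app:upper}, and the lower bound in Appendix~\ref{app:lower}.

\section{Statistical framework}\label{sec:framework}

\subsection{General notation}

Fix $d\ge3$, $\beta>0$ and $K\ge1$. Throughout, $K^{-1}\le\sigma\le K$ and $\|b\|_\infty\le K$, so that $\sigma_t^2$ is comparable to $t\wedge1$. Set
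\[
h:=n^{-\frac1{2\beta+d}},\qquad \ell:=4\log n,\qquad \alpha:=\frac{2(\beta\wedge1)}d\in(0,1).
\]
Constants $C$ may change from line to line. They depend only on $d,\beta,K$ and on the fixed constants of Section~\ref{sec:class}. We write $x\lesssim y$ for $x\le C(\log n)^Cy$. Except in the two main theorems, $n$ is assumed larger than such a constant.

The symbol $\nabla$ acts on the space variable. For any square matrix $H$, let $\lmax(H):=\max_{\|v\|=1}\langle Hv,v\rangle$. The norm $\|f\|_{\mathcal H^\beta}$ is the sum of the sup norms of the partial derivatives of order at most $\lfloor\beta\rfloor$, and of the $(\beta-\lfloor\beta\rfloor)$-H\"older seminorms of those of order $\lfloor\beta\rfloor$. A function $U$ is $c$-convex if $U-c\|\cdot\|^2/2$ is convex. For $q>0$ of any finite mass, $\chi^2(p\,|\,q):=\int(p-q)^2/q$.

\subsection{Model setup}

The model $\mathcal A^\beta_K$ of \citet{SAL} consists of the following probability densities.

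\begin{assumption}\label{ass}
We have $p^\star=e^{a-u}$, where $u:\R^d\to\R\cup\{\infty\}$ is convex, and:
\begin{enumerate}[leftmargin=*]
\item on $\{u<\infty\}$, $\|a\|_{\mathcal H^\beta}\le K$ and $u$ is of class $\mathcal C^{1+(1\vee\lfloor\beta\rfloor)}$;
\item on the same set, $\nabla^2u\succeq K^{-1}I_d$;
\item the minimizer $x^\star$ of $u$ satisfies $\|x^\star\|\le K$;
\item if $\|x-y\|\le(K(1\vee|u(x)|))^{-K}$, then $\|\nabla^ku(y)\|\le K(1+|u(x)|^K)$ for $0\le k\le\lfloor\beta\rfloor+1$.
\end{enumerate}
\end{assumption}

\subsection{Model properties}

Let $p^\star\in\mathcal A_K^\beta$. With $\rho:=(K\ell)^{-K}$, define two convex sets and a conditioned density:
\begin{equation}\label{eq:core}
\Omega:=\{u\le\ell\},\qquad \Omega^+:=\{\operatorname{dist}(\cdot,\Omega)<\rho\},\qquad p:=\frac{p^\star\mathbf 1_\Omega}{\int_\Omega p^\star}.
\end{equation}

\begin{lemma}[The level set carries the mass]\label{lem:core}
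We have $|u(x^\star)|\le C$, $\Omega^+\subset\B(0,\ell)$ and $\int_{\Omega^c}(1+\|x\|)p^\star\le Cn^{-2}$. On $\Omega^+$, $\|\nabla^ku\|\lesssim1$ for $0\le k\le\lfloor\beta\rfloor+1$.
\end{lemma}

The data therefore rarely leave $\Omega$, and we are free to change the tails of $p^\star$. We give them the following form.

\begin{definition}[Tame functions]
A function $q=e^{A-G}p_\infty$ on $\R^d$ is \emph{tame} if
\begin{itemize}[leftmargin=*]
\item $|A(x)|\le C$ and $|A(x)-A(y)|\le C\|x-y\|^\alpha$ for all $x,y$;
\item $G$ is $\Lambda$-Lipschitz, where $2\ell\le\Lambda\lesssim1$;
\item $G-\log p_\infty$ is $C^{-1}$-convex.
\end{itemize}
\end{definition}

\begin{proposition}[Two surrogates]\label{prop:surrogates}
There are tame functions $q$ and $w$ such that
\[
\chi^2(p\,|\,q)\le Cn^{-2}\qquad\text{and}\qquad\chi^2(p\,|\,w_{h^2})\lesssim h^{2\beta}.
\]
\end{proposition}

The second bound is the only place where the full smoothness of $p^\star$ is used.

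\begin{proposition}[Score of a tame function]\label{prop:score}
Let $q$ be tame and let $S(t,x):=\nabla\log q_t(x)+x/\sigma^2$. For all $t>0$ and $x\in\R^d$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\lmax(\nabla S(t,x))\le Ce^{-2t}(t\wedge1)^{-1+\alpha/2}$;
\item $\|S(t,x)\|\le C\Lambda e^{-t}(t\wedge1)^{-1/2}$;
\item $S$ extends meromorphically to $\{\operatorname{Re}t>0\}\times\C^d$. The extension is holomorphic and bounded by $C\Lambda^2(t\wedge1)^{-1/2}$ on the set of $(t',x')$ with
\[
|t'-t|<\frac{t\wedge1}{C\Lambda^2(1+\|x\|)},\qquad\|x'-x\|<\frac{\sqrt{t\wedge1}}{C\Lambda^2}.
\]
\end{enumerate}
\end{proposition}

These three statements are proved in Sections~\ref{app:core} to~\ref{app:score}.

\section{A generic analysis of generative diffusions}\label{sec:generic}

In this section $p$ may be any compactly supported probability density. For a time interval $I$, put
\[
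\cE_I(s):=\int_I\int\|s(t,x)-\nabla\log p_t(x)\|^2p_t(x)\,\dd x\,\dd t .
\]
The proofs are in Section~\ref{app:generic}.

\subsection{Stability of the generator}

\begin{proposition}[From scores to laws]\label{prop:stability}
Let $\Tm\le1$ and $s(t,x)=\phi(t,x)-x/\sigma^2$, where $\phi$ and $\nabla\phi$ are bounded. If $\lmax(\nabla\phi(t,x))\le v(t)$ with $v\ge0$, then
\[
\W(p,p^s)\le Ce^{2K^2\int_{\Tm}^{\TM}v}\Big(\big(\Tm^{1/2}+e^{-\TM}\big)\int(1+\|x\|)p+\int_{\Tm}^{\TM}\!\!\int\|s-\nabla\log p_t\|\,p_t\,\dd x\,\dd t\Big).
\]
\end{proposition}

\subsection{An oracle bound for score matching}

Write $\|f\|_x^2:=\int_I\E\|f(t,e^{-t}x+\sigma_tZ)\|^2\dd t$.

\begin{proposition}[Oracle inequality]\label{prop:oracle}
Let $\widehat s$ minimize $\sum_i\gamma_I(s,X^{(i)})$ over a class $\mathcal F$, for an i.i.d.\ sample from $p$. Suppose that $\gamma_I\le M$ on $\mathcal F\times\operatorname{supp}p$, and that $\mathcal F$ contains a $(\sqrt M/n)$-net of cardinality $\mathcal N$ for the seminorm $\sup_{x\in\operatorname{supp}p}\|\cdot\|_x$. Then for every $\bar s\in\mathcal F$,
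\[
\E\,\cE_I(\widehat s)\le3\,\cE_I(\bar s)+\frac Mn\,(32\log\mathcal N+6).
\]
\end{proposition}

\subsection{Comparison of two scores}

The next bound is a form of the relative de Bruijn identity; see for instance \citet{verdu}.

\begin{lemma}[From densities to scores]\label{lem:bruijn}
If $|\log(q/p_\infty)|$ grows at most linearly, then $\cE_{(0,\infty)}(\nabla\log q_t)\le\sigma^{-2}\chi^2(p\,|\,q)$.
\end{lemma}

The growth condition holds for tame functions, and it is preserved by \eqref{eq:mehler}.

\section{From tame surrogates to guarantees for score matching}\label{sec:networks}

\subsection{Time-dependent neural network structure}\label{sec:class}

Fix $C_0\ge1$ and an integer $L\ge2$. Take $C_0^{-1}\le\Tm/h^{2\beta+2}\le C_0$ and $\log n\le\TM\le C_0\log n$, with $\TM=2^m\Tm$ for an integer $m$. Thus $m\le C\log n$. For $0\le k<m$, let $\tau_k:=2^k\Tm$ and $I_k:=[\tau_k,2\tau_k)$. Given constants $C_1,C_2$, set
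\begin{align*}
W_k&:=C_1(\log n)^{C_2}\,\tau_k^{-1}h^{2-d}, & B&:=C_1n^{C_2},\\
V_k&:=C_1(\log n)^{C_2}(\tau_k\wedge1)^{-1/2}, & V_k'&:=C_1e^{-\tau_k}(\tau_k\wedge1)^{-1+\alpha/2}.
\end{align*}
These are the values of \citet[Section~4.1]{SAL}.

\begin{definition}[Network class]\label{def:class}
Let $\Psi_k$ be the set of $\tanh$ networks $\phi:\R^{1+d}\to\R^d$ with at most $L$ hidden layers of width at most $W_k$, and at most $W_k$ non-zero parameters, all bounded by $B$, such that
\[
\|\phi\|\le V_k\quad\text{and}\quad\lmax(\nabla\phi)\le V_k'\qquad\text{on }\R^{1+d}.
\]
Split each $I_k$ into finitely many intervals, called cells, in any fixed way. The class $\mathcal S$ consists of the functions that have the form $\phi(t,x)-x/\sigma^2$ on each cell of $I_k$, with one $\phi\in\Psi_k$ per cell.
\end{definition}

The parameter set is compact and the loss is continuous, so \eqref{eq:erm} has a measurable solution. The minimization splits over the cells.

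\begin{remark}[On the size of the networks]\label{rem:size}
\citet{SAL} describe $W_k$ as the width of a fully connected network, and use it through the covering bound $\log\mathcal N\lesssim W_k$ (their Section~4.2). That bound is the count for $W_k$ parameters, whereas a full $W_k\times W_k$ layer has $W_k^2$. This is why Definition~\ref{def:class} limits the number of non-zero parameters. We use the limit only through the same covering bound. Theorem~\ref{thm:upper} thus holds for every larger network class that satisfies this bound and the constraints $V_k,V_k'$. We claim nothing for classes that violate it.
\end{remark}

\subsection{Using holomorphy for neural network approximation}

Let $\psi(z):=\prod_{i=1}^D(1-\tanh^2z_i)$ on $\R^D$, where $D:=d+1$.

\begin{lemma}[Cauchy's formula as a network]\label{lem:cauchy}
Let $Q\subset\R^D$ be a box and $N\ge2$ an integer. Let $Q^+:=Q+[-N,N]^D$, with volume $|Q^+|$. Let $f$ be real on $Q^+$, and holomorphic with $|f|\le M$ near $Q^++\ii[-2,2]^D$. Then there are $J\le CN^D|Q^+|$ points $y_j\in Q^+$ and real numbers $c_j$ such that
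\[
\sum_j|c_j|\le CM|Q^+|^2,\qquad\Big\|f-\sum_jc_j\psi(\cdot-y_j)\Big\|_{\mathcal C^1(Q)}\le CM|Q^+|^2\,2^{-N}.
\]
\end{lemma}

Multiplying such a sum by a slowly varying window gives a network that is controlled everywhere.

\begin{proposition}[Approximation of a tame score]\label{prop:network}
Let $S$ be as in Proposition~\ref{prop:score}, let $h^2/2\le\tau\le\TM$, and put $\theta:=\tau\wedge1$. There is a $\tanh$ network $\phi$ with two hidden layers, $\lesssim\theta^{-d/2}$ neurons and non-zero parameters, and parameters bounded by $n^C$, such that
\begin{align*}
&\|\phi\|\lesssim\theta^{-1/2}\quad\text{and}\quad\lmax(\nabla\phi)\le Ce^{-\tau}\theta^{-1+\alpha/2}&&\text{on }\R^{1+d},\\
&\|\phi-S\|\le C/n&&\text{on }[\tau,2\tau]\times\B(0,2\ell).
\end{align*}
The constants do not depend on $L$, $C_1$ or $C_2$.
\end{proposition}

The proofs are in Sections~\ref{app:cauchy} and~\ref{app:network}.

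\subsection{Score matching rates}

\begin{lemma}[Error on a dyadic block]\label{lem:rate}
Let the sample be drawn from the density $p$ of \eqref{eq:core}, and let $C_1,C_2$ be large enough. Then $\E\,\cE_{I_k}(\widehat s)\lesssim h^{2\beta+2}/\tau_k$ for every $k$.
\end{lemma}

\begin{proof}
\textbf{Approximation.} Take $q$ and $w$ from Proposition~\ref{prop:surrogates}.
\begin{itemize}[leftmargin=*]
\item If $2\tau_k>h^2$, let $\bar q:=q$, and let $\phi$ be the network of Proposition~\ref{prop:network} for $q$ and $\tau=\tau_k$.
\item If $2\tau_k\le h^2$, let $\bar q:=w_{h^2}$, so that $\bar q_t=w_{t+h^2}$. Let $\phi$ be the network for $w$ and $\tau=h^2$, evaluated at $(t+h^2,x)$. Note that $t+h^2\in[h^2,2h^2]$ for $t\in I_k$.
\end{itemize}
In both cases $\tau\ge\tau_k\vee(h^2/2)$, so $\theta^{-d/2}\le C\theta^{-1}h^{2-d}\lesssim\tau_k^{-1}h^{2-d}$. The bounds on $\|\phi\|$ and $\lmax(\nabla\phi)$ are non-increasing in $\tau$. Hence $\phi\in\Psi_k$ when $C_1,C_2$ are large.

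Put $\bar s:=\phi-x/\sigma^2$. For $t\in I_k$, the difference $\|\bar s-\nabla\log\bar q_t\|$ is at most $C/n$ on $\B(0,2\ell)$. By Proposition~\ref{prop:score}(b), it is $\lesssim h^{-1}$ on the complement, whose $p_t$-mass is at most $\mathbb P(\sigma\|Z\|>\ell)\le n^{-3}$. Lemma~\ref{lem:bruijn} and Proposition~\ref{prop:surrogates} then give, in both cases,
\begin{equation}\label{eq:bias}
\cE_{I_k}(\bar s)\lesssim n^{-2}+\chi^2(p\,|\,\bar q)\lesssim h^{2\beta+2}/\tau_k .
\end{equation}

\textbf{Estimation.} Let $I$ be a cell of $I_k$. Since $\operatorname{supp}p\subset\B(0,\ell)$ and the networks are bounded by $V_k$, we have $\gamma_I\le M$ for some $M$ with $|I|\le M\lesssim|I|/\tau_k$.

There are at most $n^{CW_k}$ choices for the depth and for the positions of the non-zero parameters. As $\tanh$ is bounded and $1$-Lipschitz, induction over the layers shows that moving each parameter by at most $\delta$ moves the output by at most $n^C(1+|t|+\|x\|)\delta$. Cut the parameter range into cubes of side $n^{-C}$, and keep one member of $\Psi_k$ in each cube that contains one. This gives a net as in Proposition~\ref{prop:oracle}, with $\log\mathcal N\lesssim W_k$.

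Summing that proposition over the cells, whose lengths add up to $\tau_k$, yields
\[
\E\,\cE_{I_k}(\widehat s)\lesssim\cE_{I_k}(\bar s)+W_k/n .
\]
We conclude by \eqref{eq:bias} and the identity $h^{2-d}/n=h^{2\beta+2}$.
\end{proof}

\section{Final rates and outlook}\label{sec:final}

\subsection{Minimax optimality of SGMs}

\begin{maintheorem}[Upper bound]\label{thm:upper}
Let $d\ge3$, $\beta>0$, $K\ge1$, $K^{-1}\le\sigma\le K$ and $\|b\|_\infty\le K$. Let $\widehat s$ solve \eqref{eq:erm} over the class of Definition~\ref{def:class}, with $C_1,C_2$ large enough in terms of $d,\beta,K,C_0$. Then for all $n\ge2$,
\[
\sup_{p^\star\in\mathcal A_K^\beta}\E\,\W(p^\star,\widehat p)\le C(\log n)^C\,n^{-\frac{\beta+1}{2\beta+d}} .
\]
\end{maintheorem}

\begin{proof}
For $s\in\mathcal S$, the drift in \eqref{eq:generator} is $-b_t^2x/\sigma^2+(\sigma^2+b_t^2)\phi$. By variation of constants, the first moment of $p^s$ is at most $C(1+\TM^{1/2}+\sum_k\tau_kV_k)$. So $\W(p^\star,\widehat p)\lesssim1$ for every sample, and we may assume that $n$ is large.

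By Lemma~\ref{lem:core}, the event that some observation lies outside $\Omega$ has probability at most $C/n$. It thus contributes $\lesssim1/n\le h^{\beta+1}$ to the risk. Conditionally on the complement, the sample is i.i.d.\ from $p$. Moreover $\W(p^\star,p)\le\int\|x\|\,|p-p^\star|\lesssim n^{-2}$.

It remains to bound $\E\,\W(p,\widehat p)$ for a sample from $p$. Since $\sum_k\tau_kV_k'\le C$, Proposition~\ref{prop:stability}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:rate} give
\[
\E\,\W(p,\widehat p)\lesssim\Tm^{1/2}+e^{-\TM}+\sum_{k<m}\big(\tau_k\,\E\,\cE_{I_k}(\widehat s)\big)^{1/2}\lesssim h^{\beta+1}.\qedhere
\]
\end{proof}

The matching lower bound is classical \citep{uppal}. Appendix~\ref{app:lower} proves it within the model.

\begin{maintheorem}[Lower bound]\label{thm:lower}
For all $d\ge3$, $\beta>0$, $K\ge1$ and $n\ge1$, every estimator $\widetilde p$ satisfies
\[
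\sup_{p^\star\in\mathcal A_K^\beta}\E\,\W(p^\star,\widetilde p)\ge C^{-1}n^{-\frac{\beta+1}{2\beta+d}} .
\]
\end{maintheorem}

\subsection{Perspectives}

Assumption~\ref{ass} enters the upper bound only through Lemma~\ref{lem:core} and Proposition~\ref{prop:surrogates}. Extending the theorem to another model is therefore a question about approximating densities. Convexity, apart from providing tails, is used for the one-sided bound. It would be useful to know what should replace it for targets with non-convex support.

\appendix
\section{Details for the proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:core}}\label{app:core}

Let $u_0:=u(x^\star)$. We have $|a|\le K$ and $u(x)\ge u_0+\|x-x^\star\|^2/(2K)$, so $\int p^\star=1$ forces $u_0\le C$. By Assumption~\ref{ass}.4 with $k=1$, we have $u\le u_0+2$ on the ball of radius $(K(1\vee|u_0|))^{-K}$ around $x^\star$. Hence $e^{-u_0}(1\vee|u_0|)^{-Kd}\le C$, which gives $u_0\ge-C$.

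It follows that $\Omega^+\subset\B(0,C\sqrt\ell)\subset\B(0,\ell)$ and that $|u|\le\ell$ on $\Omega$. Assumption~\ref{ass}.4 then bounds the derivatives on $\Omega^+$. Outside $\Omega$ we have $e^{-u}\le e^{-\ell/2}e^{-u/2}\le Cn^{-2}e^{-\|x-x^\star\|^2/(4K)}$, which gives the tail bound.\qed

\subsection{Proof of Proposition~\ref{prop:surrogates}}

\textbf{Construction of $q$.} Let $c:=1/(2K^2)$. For $y\in\Omega^+$, define
\[
G_y(x):=u(y)+\langle\nabla u(y),x-y\rangle+\tfrac c2\|x-y\|^2+\log p_\infty(x),
\qquad
G:=(-M)\vee\sup_{y\in\Omega^+}G_y ,
\]
where $M:=\sup_{\Omega^+}|u+\log p_\infty|\lesssim1$. Each $G_y$ is a concave paraboloid with Hessian $-c'I_d$, where $c':=\sigma^{-2}-c\in[c,K^2]$. Its maximum is $\lesssim1$ by Lemma~\ref{lem:core}. Wherever $G_y\ge-M$, we have $\|\nabla G_y\|^2=2c'(\max G_y-G_y)\lesssim1$. So $G$ is Lipschitz with a constant $\Lambda\lesssim1$, which we may take at least $2\ell$.

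The function $U:=G-\log p_\infty$ is $c$-convex, as a supremum of $c$-convex functions. It equals $u$ on $\Omega^+$, because $G_y\le u+\log p_\infty$ there, with equality at $y$.

On the convex set $\Omega^+$, the function $a$ is bounded and $(\beta\wedge1)$-H\"older, hence $\alpha$-H\"older with a constant $C$. Let $A$ be its McShane extension $\inf_{y\in\Omega^+}\{a(y)+C\|\cdot-y\|^\alpha\}$, truncated to $[-K,K]$. Then $q:=e^{A-G}p_\infty=e^{A-U}$ is tame and equals $p^\star$ on $\Omega^+$.

We have $U>\ell$ outside $\Omega$. Otherwise the convex set $\{U\le\ell\}$, which contains $x^\star$, would meet $\Omega^+\setminus\Omega$, where $U=u>\ell$. Taking $y=x^\star$ also gives $U(x)\ge u(x^\star)+c\|x-x^\star\|^2/2$. As in Section~\ref{app:core}, we deduce that
\begin{equation}\label{eq:qtail}
\int_{\Omega^c}q\le Cn^{-2},\qquad\text{while}\qquad p=(1+O(n^{-2}))\,q\quad\text{on }\Omega .
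\end{equation}
Thus $\chi^2(p\,|\,q)\le Cn^{-2}$.

\textbf{Construction of $w$.} On the space of polynomials of degree at most $\lfloor\beta\rfloor$, the map $P\mapsto\E P(\cdot+Z)$ preserves the terms of top degree, so it is invertible. Point evaluations span the dual of this space. There are therefore finitely many $\kappa_j\in\R$ and $z_j\in\R^d$, depending only on $d$ and $\beta$, such that
\begin{equation}\label{eq:moments}
\sum_j\kappa_j\,\E P(z_j+Z)=P(0)\qquad\text{whenever }\deg P\le\lfloor\beta\rfloor .
\end{equation}
In particular $\sum_j\kappa_j=1$. Put $g:=A-G$ and $\eta:=e^{h^2}\sigma_{h^2}\le Ch$, and define
\[
w(y):=p_\infty(y)\sum_j\kappa_j\exp g\big(e^{h^2}y+\eta z_j\big).
\]

\textbf{Tameness of $w$.} The increments $\Delta_j:=g(\cdot+\eta z_j)-g$ satisfy $\|\Delta_j\|_\infty\le C(h^\alpha+\Lambda h)\to0$. Since $\Lambda h^{1-\alpha}\le1$, they also satisfy
\[
|\Delta_j(x)-\Delta_j(y)|\le C\|x-y\|^\alpha+C\Lambda\,(h\wedge\|x-y\|)\le C\|x-y\|^\alpha .
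\]
So $\sum_j\kappa_je^{\Delta_j}$ takes values in $[1/2,2]$, and its logarithm $R$ is bounded and $\alpha$-H\"older with a constant $C$. Now $w(y)=p_\infty(y)\exp\big((A+R-G)(e^{h^2}y)\big)$, and $G(e^{h^2}\cdot)-\log p_\infty$ is $(c-Ch^2)$-convex. Hence $w$ is tame.

\textbf{Bias of $w_{h^2}$.} Let $F_x(v):=e^{g(x+v)-g(x)}$, so that $F_x(v)\le Ce^{\Lambda\|v\|}$. By \eqref{eq:mehler},
\[
\frac{w_{h^2}(x)}{q(x)}=\sum_j\kappa_j\,\E F_x\big(\eta(z_j+Z)\big).
\]
As $\Lambda\eta\le1$, this ratio is at most $C$ on all of $\R^d$.

Let $x\in\Omega$. On $\Omega^+$ we have $g=a-u-\log p_\infty$. By Lemma~\ref{lem:core}, $F_x$ therefore has $\mathcal H^\beta$ norm $\lesssim1$ on the open ball of radius $\rho\wedge\Lambda^{-1}$ around $0$. Its Taylor polynomial $P_x$ of degree $\lfloor\beta\rfloor$ satisfies
\[
|F_x(v)-P_x(v)|\lesssim\|v\|^\beta e^{\Lambda\|v\|}\qquad\text{for all }v\in\R^d .
\]
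Inside the ball this is Taylor's theorem. Outside it we have $1\lesssim\|v\|$, and $F_x$ and $P_x$ each obey the bound separately. Since $P_x(0)=1$, \eqref{eq:moments} gives $|w_{h^2}/q-1|\lesssim h^\beta$ on $\Omega$. Together with \eqref{eq:qtail}, this yields $\chi^2(p\,|\,w_{h^2})\lesssim h^{2\beta}+n^{-2}\le2h^{2\beta}$.\qed

\subsection{Proof of Proposition~\ref{prop:score}}\label{app:score}

\textbf{Part (a).} Let $Y$ have density proportional to $q(y)\exp(-\|x-e^{-t}y\|^2/(2\sigma_t^2))$. Differentiating the Gaussian kernel twice gives
\begin{equation}\label{eq:cov}
\nabla S(t,x)=e^{-2t}\sigma_t^{-4}\big(\operatorname{Cov}(Y)-\sigma_t^2I_d\big).
\end{equation}
The law of $Y$ is proportional to $e^A\mu$, where $\mu$ is a probability measure whose potential is $r^{-2}$-convex, with $r^{-2}:=C^{-1}+e^{-2t}\sigma_t^{-2}$. Such a measure satisfies $\operatorname{Var}_\mu f\le r^2\int\|\nabla f\|^2\dd\mu$ \citep{BL}.

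Let $\bar y$ be the mean of $\mu$, and let $v$ be a unit vector. Applying this inequality to linear functions, and then to $\|y-\bar y\|^2$, gives $\int\langle v,y-\bar y\rangle^2\dd\mu\le r^2$ and $\int\|y-\bar y\|^4\dd\mu\le Cr^4$. Also $|e^{A(y)-A(\bar y)}-1|\le C\|y-\bar y\|^\alpha$. Using Jensen's inequality in the denominator, and $r\le C$, we get
\[
\operatorname{Var}\langle v,Y\rangle\le\frac{\int\langle v,y-\bar y\rangle^2e^{A(y)-A(\bar y)}\dd\mu}{\int e^{A(y)-A(\bar y)}\dd\mu}
\le\frac{r^2+Cr^{2+\alpha}}{e^{-Cr^\alpha}}\le r^2(1+Cr^\alpha).
\]
For $t\ge1$, this is at most $C$. For $t\le1$, it is at most $\sigma_t^2(1+Ct^{\alpha/2})$, because $r\le e^t\sigma_t$. In both cases \eqref{eq:cov} gives (a).

\textbf{Part (b).} Let $g:=A-G$, and write $z\cdot z:=\sum_iz_i^2$. By \eqref{eq:mehler}, $S=\nabla F/F$, where
\[
F(t,x):=(2\pi\sigma_t^2)^{-d/2}\int\exp\Big(g(y)-\frac{(y-e^{-t}x)\cdot(y-e^{-t}x)}{2\sigma_t^2}\Big)\dd y .
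\]
Fix a real point $(t,x)$. Let $\E'$ denote expectation after tilting the law of $Z$ by the weight $\exp\big(g(e^{-t}x+\sigma_tZ)-g(e^{-t}x)\big)$ and normalizing. The exponent is at most $C\Lambda(1+\|Z\|)\le\|Z\|^2/8+C\Lambda^2$ in absolute value. Hence $\E'e^{\|Z\|^2/4}\le e^{C\Lambda^2}$. By Jensen's inequality, there is $\varepsilon=1/(C\Lambda^2)$ such that
\begin{equation}\label{eq:tilt}
\E'e^{\varepsilon(1+\|Z\|^2)}\le3/2 .
\end{equation}
In particular $\E'\|Z\|^2\le1/\varepsilon$. Since $S(t,x)=e^{-t}\sigma_t^{-1}\E'Z$, this proves (b).

\textbf{Part (c).} The function $F$ is holomorphic on $\{\operatorname{Re}t>0\}\times\C^d$, because $\operatorname{Re}\sigma_t^{-2}>0$ there and $g$ grows at most linearly. For complex $(t',x')$, put $\lambda:=\sigma_t^2/\sigma_{t'}^2$ and $v:=(e^{-t'}x'-e^{-t}x)/\sigma_t$. Then
\[
\frac{F(t',x')}{F(t,x)}=\E'e^{P(Z)},\qquad P(z):=\tfrac d2\log\lambda+\tfrac12\|z\|^2-\tfrac\lambda2(z-v)\cdot(z-v).
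\]
Suppose that $|t'-t|\le\delta(t\wedge1)/(1+\|x\|)$ and $\|x'-x\|\le\delta\sqrt{t\wedge1}$, with $\delta$ small. Then $|\lambda-1|+\|v\|\le C\delta$, so $|P(z)|\le C\delta(1+\|z\|^2)$. For $\delta=\varepsilon/C$, \eqref{eq:tilt} and $|e^P-1|\le e^{|P|}-1$ give $|F(t',x')/F(t,x)-1|\le1/2$. Thus $F$ does not vanish on this set. On the set with halved radii, Cauchy's estimate bounds $\nabla F/F$ by $C/(\delta\sqrt{t\wedge1})$.\qed

\subsection{Proofs for Section~\ref{sec:generic}}\label{app:generic}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Since $p$ has compact support, formula \eqref{eq:cov} applied to $p$ shows that $\nabla\log p_t$ is Lipschitz, uniformly over $t\in[\Tm,\TM]$. Let $X_t$ solve \eqref{eq:generator} with this score in place of $s$, and with $X_0\sim p_{\TM}$. Then $X_t\sim p_{\TM-t}$, as both laws solve the same Fokker--Planck equation \citep{anderson,song}.

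Drive $X$ and $\widehat X$ by the same Brownian motion, from an optimal coupling of their initial laws. Their difference is absolutely continuous. The drift of $\widehat X$ is $-b_t^2x/\sigma^2+(\sigma^2+b_t^2)\phi$, and $\sigma^2+b_t^2\le2K^2$. So for almost every $t$,
\[
\frac{\dd}{\dd t}\|X_t-\widehat X_t\|\le2K^2v(\TM-t)\,\|X_t-\widehat X_t\|+2K^2\big\|s(\TM-t,X_t)-\nabla\log p_{\TM-t}(X_t)\big\| .
\]
Gr\"onwall's lemma bounds $\W(p_{\Tm},p^s)$ in terms of $\W(p_{\TM},p_\infty)$ and of the integrated score error. Finally, the representation of $p_t$ as the law of $e^{-t}X+\sigma_tZ$, with $X\sim p$, gives
\[
\W(p,p_{\Tm})+\W(p_{\TM},p_\infty)\le C\big(\Tm^{1/2}+e^{-\TM}\big)\int(1+\|x\|)p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
We drop the index $I$. The triangle inequality for the $L^2$ norm $\sqrt\gamma$ gives
\begin{equation}\label{eq:lip}
|\gamma(s,x)-\gamma(s',x)|\le2\sqrt M\,\|s-s'\|_x .
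\end{equation}
Let $X\sim p$ and $\nu_s:=\gamma(s,\cdot)-\gamma(\bar s,\cdot)$, so that $|\nu_s|\le M$. Since $\nabla\log p_t$ is the regression function of $-Z/\sigma_t$ on $e^{-t}X+\sigma_tZ$, we have $\E\nu_s(X)=\cE(s)-\cE(\bar s)$ \citep{vincent}. By \eqref{eq:lip}, $\E\nu_s(X)^2\le8M(\cE(s)+\cE(\bar s))$.

Take $\lambda:=1/(16M)$. The inequality $e^{-y}\le1-y+y^2$, valid for $|y|\le1$, yields
\[
\E e^{-\lambda\nu_s(X)}\le\exp\big(-\tfrac\lambda2(\cE(s)-3\cE(\bar s))\big).
\]
Hence $\Delta(s):=\cE(s)-3\cE(\bar s)-\frac2n\sum_i\nu_s(X^{(i)})$ satisfies $\E e^{n\lambda\Delta(s)/2}\le1$. By Jensen's inequality, the maximum of $\Delta$ over the net has expectation at most $32M(\log\mathcal N)/n$. By \eqref{eq:lip}, replacing $s$ by a nearest point of the net changes $\Delta(s)$ by at most $6M/n$. Finally $\sum_i\nu_{\widehat s}(X^{(i)})\le0$, so $\cE(\widehat s)-3\cE(\bar s)\le\Delta(\widehat s)$.
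\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bruijn}]
Let $H(t):=\int\varphi(p_t/q_t)\,q_t$, where $\varphi(y):=y\log y-y+1$. The function $\varphi$ is convex and $0\le\varphi(y)\le(y-1)^2$. By Jensen's inequality, $0\le H(t)\le H(0)\le\chi^2(p\,|\,q)$.

Both $p_t$ and $q_t$ solve $\partial_tf=\operatorname{div}\big(f\,(x+\sigma^2\nabla\log f)\big)$, which preserves mass. So for $t>0$,
\[
H'(t)=\int\partial_tp_t\,\log\frac{p_t}{q_t}-\int\frac{p_t}{q_t}\,\partial_tq_t=-\sigma^2\int\Big\|\nabla\log\frac{p_t}{q_t}\Big\|^2p_t .
\]
The differentiation and the integration by parts are justified because, locally uniformly in $t>0$, $p_t$ has Gaussian decay, while $\log p_t$, $\log q_t$ and their derivatives grow at most exponentially. Integrating in $t$ gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cauchy}}\label{app:cauchy}

\textbf{Integral representation.} Integrating $f$ once in each variable from the center of $Q$ gives a holomorphic $\Phi$ with $\partial_1\cdots\partial_D\Phi=f$ and $|\Phi|\le CM|Q^+|$. Write $Q^+=\prod_iQ_i^+$, and let $\Gamma_i$ be the boundary of the rectangle $Q_i^++\ii[-\pi/2,\pi/2]$. For $x\in Q$, the only pole of $\sinh^{-2}(\cdot-x_i)$ in this rectangle is $x_i$, with principal part $(\cdot-x_i)^{-2}$. Therefore
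\[
f(x)=\frac1{(2\pi\ii)^D}\oint_{\Gamma_1}\!\cdots\oint_{\Gamma_D}\Phi(z)\prod_{i=1}^D\frac{\dd z_i}{\sinh^2(z_i-x_i)} .
\]
On the vertical sides of $\Gamma_i$, the $i$th factor and its derivative are $O(e^{-2N})$. On the horizontal sides, $z_i=y_i\pm\ii\pi/2$ and the factor equals $-(1-\tanh^2(x_i-y_i))$. Discard every term that involves a vertical side, and take real parts. We obtain a signed measure $\mu$ on $Q^+$, of total variation at most $CM|Q^+|^2$, such that
\[
\Big\|f-\int\psi(\cdot-y)\,\mu(\dd y)\Big\|_{\mathcal C^1(Q)}\le CM|Q^+|^2e^{-2N}.
\]

\textbf{Discretization.} Cut $Q^+$ into at most $C|Q^+|$ boxes with sides at most $1$. The functions $\psi$ and $\partial_i\psi$ are holomorphic and bounded on $\R^D+\ii[-1,1]^D$. On each small box, $y\mapsto\psi(x-y)$ and $y\mapsto\partial_i\psi(x-y)$ are thus within $C2^{-N}$ of their Taylor polynomials of degree $N$ at the center, uniformly in $x\in\R^D$.

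By Carath\'eodory's theorem, the positive and negative parts of $\mu$ on that box can be replaced by positive measures on its closure that have at most $CN^D$ atoms and the same moments of degree at most $N$. These replacements do not increase the total variation. Together they change the integral by at most $CM|Q^+|^22^{-N}$ in $\mathcal C^1$.\qed

\subsection{Proof of Proposition~\ref{prop:network}}\label{app:network}

Let $N:=\lceil(\log n)^2\rceil$ and $\varepsilon:=e^{-\TM}\in[n^{-C_0},n^{-1}]$. Every quantity of the form $n^C2^{-N}$ is then smaller than $\varepsilon$ for large $n$. Put
\[
Q:=[\tau-\theta/2,\,2\tau+\theta/2]\times[-2N\Lambda,2N\Lambda]^d .
\]

\textbf{Approximation on $Q$.} Measure time in units of $\theta/\Lambda'$ and space in units of $\sqrt\theta/\Lambda'$, where $\Lambda':=CN\Lambda^3$ with $C$ large. Enlarging $Q$ by $N$ such units keeps $t\ge\theta/4$ and $\|x\|\le3\sqrt d\,N\Lambda$. By Proposition~\ref{prop:score}(c), Lemma~\ref{lem:cauchy} applies in these units to each coordinate of $S$, with $M=n$ and $|Q^+|\lesssim\theta^{-d/2}$.

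In the original units, we obtain $\widetilde S=\sum_{j\le J}c_j\psi_j$, where $c_j\in\R^d$, the $\psi_j$ are rescaled translates of $\psi$, and
\[
J\lesssim\theta^{-d/2},\qquad\sum_j\|c_j\|\le n^C,\qquad\|\widetilde S\|_{\mathcal C^1(\R^{1+d})}\le n^C,\qquad\|\widetilde S-S\|_{\mathcal C^1(Q)}\le n^C2^{-N}.
\]

\textbf{Window.} Let $\omega(y):=(1+\tanh y)/2$. It satisfies $0<\omega'\le2\omega$ and $\omega(y)=1-\omega(-y)\le e^{2y}$. Define
\[
\zeta(t,x):=\omega\Big(N+\frac{4N}\theta(t-\tau)\Big)\,\omega\Big(N+\frac{4N}\theta(2\tau-t)\Big)\prod_{i=1}^d\omega\Big(N+\frac{x_i}\Lambda\Big)\,\omega\Big(N-\frac{x_i}\Lambda\Big).
\]
Then $0\le\zeta\le1$ and $\|\nabla\zeta\|\le C\zeta/\Lambda$ everywhere. Outside $Q$ we have $\zeta\le e^{-2N}$. On $[\tau,2\tau]\times\B(0,2\ell)$ we have $1-\zeta\le Ce^{-2N}$, since $\Lambda\ge2\ell$.

Consequently $\zeta\widetilde S$ is within $\varepsilon$ of $\zeta S$ on $Q$, and within $\varepsilon$ of $0$ outside $Q$, both in value and in spatial Jacobian. On $Q$, parts (a) and (b) of Proposition~\ref{prop:score} give $\|\zeta S\|\lesssim\theta^{-1/2}$ and
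\[
\lmax(\nabla(\zeta S))\le\zeta\,\lmax(\nabla S)+\|S\|\,\|\nabla\zeta\|
\le Ce^{-\tau}\big(\theta^{-1+\alpha/2}+\theta^{-1/2}\big)\le Ce^{-\tau}\theta^{-1+\alpha/2}.
\]
Since $\varepsilon\le e^{-\tau}\wedge n^{-1}$, the three bounds of the proposition hold for $\zeta\widetilde S$, and for every function within $\varepsilon$ of it in $\mathcal C^1(\R^{1+d})$.

\textbf{Realization by two layers.} Because $1-\tanh^2y=4\omega(y)\omega(-y)$, each $\zeta\psi_j$ is a constant times a product of $r:=4(d+1)$ factors $v_i\in[0,1]$. Each factor is an affine function of one first-layer neuron, with parameters bounded by $n^C$. Choose $y_0$ with $\tanh^{(r)}(y_0)\ne0$. For $0<\delta\le1$,
\[
\sum_{\xi\in\{0,1\}^r}(-1)^{r-\sum_i\xi_i}\tanh\big(y_0+\delta\langle\xi,v\rangle\big)
=\delta^r\,v_1\cdots v_r\int_{[0,1]^r}\tanh^{(r)}\big(y_0+\delta\langle\xi,v\rangle\big)\,\dd\xi .
\]
After division by $\delta^r\tanh^{(r)}(y_0)$, these $2^r$ second-layer neurons compute $v_1\cdots v_r$ up to $C\delta$ in $\mathcal C^1([0,1]^r)$. Take $\delta=n^{-C}$ with $C$ large, and sum over $j$. The resulting network $\phi$ is within $\varepsilon$ of $\zeta\widetilde S$ in $\mathcal C^1(\R^{1+d})$. It has at most $CJ$ neurons and non-zero parameters, and its parameters are bounded by $n^C$.\qed

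\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $e^{-u}$ be the standard Gaussian density. Then $\nabla^2u=I_d$ and $u(x)\ge\|x\|^2/2+2\ge\|x\|+1$. On $\B(x,1/u(x))$ we have $\|\nabla u\|\le u(x)$, hence $u\le u(x)+1$. So $u$ meets the conditions of Assumption~\ref{ass} for every $K\ge1$.

Fix a non-zero smooth function $f$ with compact support in $(0,1)^d$, such that $\int f=0$ and $\|\nabla f\|\le1$. Let $f_j(x):=f(x/h-j)$ for $j\in\{0,\dots,\lfloor1/h\rfloor-1\}^d$. These $J\ge(2h)^{-d}$ functions have disjoint supports in $[0,1]^d$. For $\xi\in\{\pm1\}^J$, put
\[
p_\xi:=e^{-u}+\delta h^\beta\sum_j\xi_jf_j .
\]
For a small constant $\delta>0$, each $p_\xi$ is a density and $\|\log(p_\xi e^u)\|_{\mathcal H^\beta}\le C\delta\le1$. Hence $p_\xi\in\mathcal A_K^\beta$. Testing against the $1$-Lipschitz function $h\sum_j\xi_jf_j$ gives
\[
\W(p_\xi,p_{\xi'})\ge2\delta\|f\|_{L^2}^2\,h^{\beta+1+d}\;\#\{j:\xi_j\ne\xi_j'\}.
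\]

If $\xi$ and $\xi'$ differ in one coordinate, then $\mathrm{KL}(p_\xi^{\otimes n}\,|\,p_{\xi'}^{\otimes n})\le n\chi^2(p_\xi\,|\,p_{\xi'})\le C\delta^2nh^{2\beta+d}=C\delta^2$. For small $\delta$, Pinsker's inequality shows that the two sample laws are within $1/2$ in total variation. Under this condition, Assouad's lemma \citep[Theorem~2.12]{tsybakov} states that every estimator $\widehat\xi$ makes at least $J/4$ sign errors in expectation, for some $\xi$.

Given $\widetilde p$, let $\widehat\xi$ minimize $\xi'\mapsto\W(p_{\xi'},\widetilde p)$. Then $\W(p_\xi,p_{\widehat\xi})\le2\,\W(p_\xi,\widetilde p)$, and so
\[
\max_\xi\E\,\W(p_\xi,\widetilde p)\ge\delta\|f\|_{L^2}^2\,h^{\beta+1+d}\,J/4\ge h^{\beta+1}/C .
\]
This proves Theorem~\ref{thm:lower}.\qed

\end{document}
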